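\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{pro}[Def]{Problem}
\newtheorem{rmk}[Def]{Remark}
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lem}[Def]{Lemma}

\newcommand{\AT}{\mathrm{AT4}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\oG}{\overline{\Gamma}}

\begin{document}
\title{The AT4 Family Is Infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\AT(p,q,r)$ denote a tight distance-regular antipodal $r$-cover of diameter $4$ whose local graphs have nontrivial eigenvalues $p$ and $-q$.
Ten such graphs were known, and Juri\v{s}i\'{c} conjectured that there are only finitely many.
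In this paper, we disprove the conjecture.
We construct an $\AT(q^2,q,2)$ graph for every power $q$ of $2$, and an $\AT(q^2,q,3)$ graph for every power $q$ of $3$.
The two series begin with the halved $8$-cube and the $3.O_7(3)$ graph, and all later members have intersection arrays for which no graph was known.
They appear to be the first infinite families of non-bipartite antipodal distance-regular graphs of diameter $4$.
The double covers are $Q$-polynomial.
For $q>4$ we determine the automorphism group and show that it has two orbits on the vertices.
\bigskip

\noindent
{\bf Keywords:} Distance-regular graph, Antipodal graph, Tight graph, $Q$-polynomial property

\medskip
\noindent
{\bf 2020 Mathematics Subject Classification:} 05E30
\end{abstract}

\section{Introduction}
Let $\Gamma$ be a distance-regular graph of diameter $d\geq 3$, with eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_d$.
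The fundamental bound of Juri\v{s}i\'{c}, Koolen, and Terwilliger \cite{jkt2000} states that
\begin{equation}\label{eq:FB}
\left(\theta_1+\frac{k}{a_1+1}\right)\left(\theta_d+\frac{k}{a_1+1}\right)\geq-\frac{ka_1b_1}{(a_1+1)^2}.
\end{equation}
A non-bipartite graph that attains this bound is called \emph{tight}.
Tight graphs are $1$-homogeneous and locally strongly regular.
Those of diameter three are Taylor graphs, and they are plentiful.
In diameter at least four, the examples known so far are the Johnson graphs $J(2d,d)$, the halved $2d$-cubes, and a few sporadic graphs of diameter four; see \cite{jkt2000} and \cite[Section 6.1]{vDKT}.

Suppose that $\Gamma$ is tight and is an antipodal $r$-cover of diameter four.
Its intersection array is then determined by $r$ and the nontrivial local eigenvalues $p$ and $-q$ \cite{jk2002}, and $\Gamma$ is called an $\AT(p,q,r)$ graph.
Ten members of this family are listed in \cite[Table 1]{xlk}, the largest being the $3.Fi_{24}^-$ graph.
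Juri\v{s}i\'{c} conjectured that the family is finite; cf. \cite{j2003}.
Later work has concentrated on ruling out parameters.
Juri\v{s}i\'{c} and Koolen \cite{jk2007,jk2011} classified the $\AT(qs,q,q)$ graphs.
Xia, Lee, and Koolen \cite{xlk} proved that $r\leq(p+q^3)/(p+q)$ and excluded infinitely many parameter sets.
Whether there are infinitely many such graphs of diameter four is recorded as an open question in \cite[Remark 1.2]{kagl}.
Even without tightness, only fourteen non-bipartite antipodal distance-regular graphs of diameter four were known, according to the count in \cite{tsi}.

In the present paper, we show that the $\AT$ family is infinite.
For $r\in\{2,3\}$ and every power $q$ of $r$, we construct an $\AT(q^2,q,r)$ graph.
It has $rq^3(q^2+q+2)$ vertices and intersection array
\begin{equation}\label{eq:array}
\begin{split}
&\left\{q^2(q^2+q+1),\ q^4-1,\ \frac{(r-1)q^2(q+1)}{r},\ 1;\right.\\
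&\qquad\left. 1,\ \frac{q^2(q+1)}{r},\ q^4-1,\ q^2(q^2+q+1)\right\}.
\end{split}
\end{equation}
Section \ref{sec:prelim} collects the background.
In Section \ref{sec:adm} we introduce a class of functions on the planes of the affine space $\mathrm{AG}(3,q)$.
In Section \ref{sec:graph} we build the graphs from these functions and prove that they are distance-regular and tight; see Theorem \ref{thm:main}.
In particular, $\AT(16,4,2)$ exists, which settles the open case B12 of \cite[Table 1]{xlk}.
In Section \ref{sec:aut} we find the automorphism group for $q>4$; see Theorem \ref{thm:aut}.
We close with an open problem.

Several ingredients have precedents.
The antipodal quotients of our graphs have the parameters of strongly regular graphs constructed by Wallis \cite{wallis}.
Orthogonal bases defined by quadratic forms in characteristic two are familiar from \cite{ccks}.
The case $q=4$ was suggested by the Mathieu dual hyperoval, for which see \cite{hp,yoshiara}.
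The polynomial that we use in characteristic three is the classical factor set of the commutative Moufang loop of order $81$ and exponent $3$; cf. \cite{bruck}.
Qiao, Xia, Ge, and Koolen \cite{qxgk} recently used a construction of a similar shape, with subspaces labelled by quadratic forms, to obtain new graphs with the intersection arrays of dual polar graphs and their relatives.

\section{Preliminaries}\label{sec:prelim}
This section fixes the notation and lists the facts that we use.
General references are \cite{BCN,vDKT}.
For a vertex $x$ of a connected graph $\Gamma$ of diameter $d$, write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$.
The graph is \emph{distance-regular} if each $y\in\Gamma_i(x)$ has $c_i$, $a_i$, $b_i$ neighbors in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$, respectively, where these numbers depend only on $i$.
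Its \emph{intersection array} is $\{b_0,\ldots,b_{d-1};c_1,\ldots,c_d\}$.
It is an \emph{antipodal $r$-cover} if being at distance $0$ or $d$ is an equivalence relation with classes of size $r$.

The \emph{local graph} at $x$ is the subgraph induced on $\Gamma(x)$.
The \emph{$\mu$-graph} of two vertices at distance two is the subgraph induced on their common neighbors.
A \emph{strongly regular} graph with parameters $(n,k,\lambda,\mu)$ is a $k$-regular graph on $n$ vertices in which two distinct vertices have $\lambda$ or $\mu$ common neighbors, according as they are adjacent or not.
We write $K_{t\times n}$ for the complete multipartite graph with $t$ parts of size $n$.

\begin{lem}[cf. \cite{jk2002}]\label{lem:AT4}
Let $\Gamma$ be a tight distance-regular antipodal $r$-cover of diameter four, and put $p=\theta_2$ and $q=-\theta_3$, so that $\Gamma$ is an $\AT(p,q,r)$ graph.
Then the following {\rm(i)}, {\rm(ii)} hold.
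\begin{enumerate}[\normalfont(i)]
\item Every local graph is strongly regular with parameters $(q(pq+p+q),\,p(q+1),\,2p-q,\,p)$.
\item If $r=2$, then $\Gamma$ is $Q$-polynomial.
\end{enumerate}
\end{lem}

For the rest of the paper, let $r\in\{2,3\}$ and $q=r^m$ with $m\geq1$.
Put $K=\mathbb{F}_r$, $F=\mathbb{F}_q$, $V=F^3$, and $\zeta=\exp(2\pi\sqrt{-1}/r)$.
Let $\Tr:F\to K$ be the trace, and define
\[
[u,v,w]:=\Tr\det(u,v,w)\qquad(u,v,w\in V).
\]
This form is alternating and $K$-trilinear.
A scalar from $F$ may be moved from one argument to another, and $[u,v,w]=0$ whenever $u,v,w$ are linearly dependent over $F$.

A \emph{flat} $A$ is a coset of an $F$-subspace $\vec A$ of $V$, called the \emph{direction} of $A$.
\emph{Lines} and \emph{planes} are the flats of dimension one and two.
The planes fall into $q^2+q+1$ parallel classes of size $q$, and each line lies in $q+1$ planes.
A function $f:A\to K$ is \emph{affine} if, for each $v\in\vec A$, the difference $f(a+v)-f(a)$ is independent of $a\in A$.
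This difference is then an additive function of $v$, the \emph{linear part} of $f$.

\begin{lem}\label{lem:trace}
Let $A$ be a flat. Then the following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item There are $|A|$ additive functions $\vec A\to K$. Each is $\Tr\circ\varphi$ for a unique $F$-linear map $\varphi:\vec A\to F$, and it vanishes on an $F$-subspace if and only if $\varphi$ does.
\item If $f:A\to K$ is affine and not constant, then $\sum_{a\in A}\zeta^{f(a)}=0$.
\item Let $\ell$ be a one-dimensional subspace of $V$, and suppose that $u$, $w$, $\ell$ span $V$. Then each additive function $\ell\to K$ has the form $v\mapsto[zu,w,v]$ for a unique $z\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (iii) follow from the nondegeneracy of the form $(s,t)\mapsto\Tr(st)$ on $F$.
In (ii), the function $f$ takes all values in $K$ equally often.
\end{proof}

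\section{Admissible functions}\label{sec:adm}
In this section, we attach to each plane a set of $rq^2$ functions, and we examine how the functions on different planes fit together.
Define $h:V\times V\to K$ by
\begin{equation}\label{eq:h}
h(u,v):=\begin{cases}
0&\text{if } r=2,\\
\Tr\big((v_3-u_3)(u_1v_2-u_2v_1)\big)&\text{if } r=3.
\end{cases}
\end{equation}
For a flat $A$ and a function $\kappa:A\times\vec A\to K$, set
\begin{align*}
R_\kappa(a;v,w)&:=\kappa(a+v,w)-\kappa(a,w)-\kappa(a+w,v)+\kappa(a,v),\\
S_\kappa(a;v)&:=\sum_{j\in K}\kappa(a+jv,v).
\end{align*}

\begin{lem}\label{lem:h}
For all $c,u,v,w\in V$ the following {\rm(i)}, {\rm(ii)} hold.
\begin{enumerate}[\normalfont(i)]
\item $R_h(u;v,w)=-2[u,v,w]$ and $S_h(u;v)=0$.
\item The function $\kappa(u,v)=[c,u,v]$ satisfies $R_\kappa(u;v,w)=2[c,v,w]$ and $S_\kappa(u;v)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $r=2$ all terms are zero.
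Let $r=3$, and abbreviate $\{u,v\}=u_1v_2-u_2v_1$.
Then
\[
h(u+v,w)-h(u,w)=\Tr\big(-v_3\{u,w\}+(w_3-u_3-v_3)\{v,w\}\big).
\]
Interchange $v$ and $w$ and subtract to get
\[
R_h(u;v,w)=\Tr\big(w_3\{u,v\}-v_3\{u,w\}-2u_3\{v,w\}\big).
\]
Since $-2=1$ in $K$, this equals $[u,v,w]=-2[u,v,w]$.
Also $\{u+jv,v\}=\{u,v\}$ and $\sum_{j\in K}(v_3-u_3-jv_3)=0$, so $S_h(u;v)=0$.\\
(ii) We have $R_\kappa(u;v,w)=[c,v,w]-[c,w,v]$ and $S_\kappa(u;v)=r[c,u,v]$.
\end{proof}

\begin{lem}\label{lem:integrate}
Let $A$ be a flat, and let $\kappa:A\times\vec A\to K$ satisfy $R_\kappa=0$ and $S_\kappa=0$.
Then there is a function $f:A\to K$ such that, for each $v\in\vec A$, the quantity $f(a+v)-f(a)-\kappa(a,v)$ is independent of $a\in A$.
\end{lem}
\begin{proof}
Consider the permutations of $A\times K$ given by
\[
Z(a,i)=(a,i+1),\qquad T_v(a,i)=(a+v,\,i+\kappa(a,v))\qquad(v\in\vec A).
\]
They commute because $R_\kappa=0$, and their $r$-th powers are trivial because $S_\kappa=0$.
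So they generate an elementary abelian $r$-group $E$.
This group is transitive on $A\times K$, hence regular, and so $|E|=r|A|$.
Each element of $E$ induces a translation of $A$.
The resulting homomorphism $E\to\vec A$ is onto, and therefore its kernel is $\langle Z\rangle$.

Let $E_0$ be a complement of $\langle Z\rangle$ in $E$.
Then $E_0=\{T_vZ^{\eta(v)}:v\in\vec A\}$ for some function $\eta:\vec A\to K$.
An orbit of $E_0$ has the form $\{(a,f(a)):a\in A\}$, and this function $f$ satisfies $f(a+v)=f(a)+\kappa(a,v)+\eta(v)$.
\end{proof}

\begin{Def}\label{def:adm}
For a plane $P$ and a function $f:P\to K$, put
\[
D_f(a,v):=f(a+v)-f(a)-h(a,v)\qquad(a\in P,\ v\in\vec P).
\]
We call $f$ \emph{admissible} if
\begin{equation}\label{eq:adm}
D_f(b,v)-D_f(a,v)=[a,b,v]\qquad\text{for all } a,b\in P \text{ and } v\in\vec P.
\end{equation}
The \emph{class} of an admissible function $f$ is the set $\bar f=\{f+j:j\in K\}$.
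\end{Def}

\begin{lem}\label{lem:exist}
The admissible functions on a plane $P$ form a coset of the group of affine functions on $P$.
In particular, there are $rq^2$ of them, and they form $q^2$ classes.
\end{lem}
\begin{proof}
Fix $c\in P$, and define $\kappa(a,v)=h(a,v)+[c,a,v]$ on $P\times\vec P$.
By Lemma \ref{lem:h} we have $S_\kappa=0$ and $R_\kappa(a;v,w)=2[c-a,v,w]$.
The latter is zero, since $c-a$, $v$, $w$ lie in $\vec P$.
The function $f$ given by Lemma \ref{lem:integrate} satisfies
\[
D_f(b,v)-D_f(a,v)=[c,b-a,v]=[a,b-a,v]=[a,b,v],
\]
so it is admissible.
By \eqref{eq:adm}, another function $f'$ on $P$ is admissible if and only if $f'-f$ is affine.
\end{proof}

\begin{ex}
Let $r=2$ and $P=c+Fu+Fw$.
The admissible functions on $P$ are
\[
c+su+tw\ \longmapsto\ \Tr\big(st\det(c,u,w)+\alpha s+\beta t\big)+j\qquad(\alpha,\beta\in F,\ j\in K).
\]
\end{ex}

We next compare admissible functions along parallel lines.
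Let $f$ and $f'$ be admissible on planes $P$ and $P'$, and let $L\subseteq P$ and $L'\subseteq P'$ be lines with the same direction $\ell$.
We allow $P=P'$ and $L=L'$.
Pick $a\in L$ and $a'\in L'$, and define the function $\delta=\delta(f,L;f',L')$ on $\ell$ by
\begin{equation}\label{eq:delta}
\delta(v):=D_{f'}(a',v)-D_f(a,v)-[a,a',v].
\end{equation}

\begin{lem}\label{lem:delta}
With the above notation, the following {\rm(i)}--{\rm(iv)} hold.
\begin{enumerate}[\normalfont(i)]
\item The function $\delta$ does not depend on the choice of $a$ and $a'$.
\item If $L=L'$, then $f'-f$ is affine on $L$ with linear part $\delta$.
\item If $f''$ is admissible on a plane containing $L$ and $L'$, then
\[
\delta(f,L;f',L')=\delta(f,L;f'',L)+\delta(f'',L';f',L').
\]
\item The function $\delta$ is additive.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Replace $a$ by $a+u$ with $u\in\ell$.
Then $D_f(a,v)$ changes by $[a,u,v]$, and $[a,a',v]$ changes by $[u,a',v]$.
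Both vanish, as $u,v\in\ell$.
The same argument applies to $a'$.\\
(ii) Take $a'=a$.
Then $\delta(v)=(f'-f)(a+v)-(f'-f)(a)$, and this is independent of $a$ by (i).\\
(iii) Use \eqref{eq:delta} together with $D_{f''}(a',v)-D_{f''}(a,v)=[a,a',v]$.\\
(iv) Some plane contains $L$ and $L'$, and it carries an admissible function by Lemma \ref{lem:exist}.
Now apply (ii) and (iii).
\end{proof}

Let $f$ and $f''$ be admissible on planes that contain a line $L$.
We say that the class of $f''$ \emph{matches $f$ along $L$} if $f''-f$ is constant on $L$.

\begin{lem}\label{lem:match}
Let $f$ and $f'$ be admissible on planes $P$ and $P'$.
Let $Q$ be a plane, and let $L\subseteq P\cap Q$ and $L'\subseteq P'\cap Q$ be lines.
Then the following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item Exactly $q$ classes on $Q$ match $f$ along $L$.
\item If $L$ and $L'$ have different directions, then exactly one class on $Q$ matches $f$ along $L$ and $f'$ along $L'$.
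\item If $L$ and $L'$ have the same direction, then the number of classes on $Q$ that match $f$ along $L$ and $f'$ along $L'$ is $q$ if $\delta(f,L;f',L')=0$, and is $0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an admissible function $f_0$ on $Q$.
By Lemma \ref{lem:exist}, taking the linear part of $f''-f_0$ gives a bijection from the classes on $Q$ to the additive functions on $\vec Q$.
By Lemma \ref{lem:delta}(ii), the function $f-f_0$ is affine on $L$.
So matching $f$ along $L$ amounts to prescribing the restriction of this additive function to the direction of $L$.
The same holds for $f'$ and $L'$.
This proves (i) and (ii).
Part (iii) follows from (i) and Lemma \ref{lem:delta}(ii), (iii).
\end{proof}

\begin{rmk}
Definition \ref{def:adm} cannot be made to work in any other characteristic.
Let $r$ be any prime, and let $h$ be any function for which every plane carries an admissible function.
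Then \eqref{eq:adm} forces $R_h(a;v,w)=-2[a,v,w]$.
For an arbitrary $h$, the sum of $R_h(a+u;v,w)-R_h(a;v,w)$ over the cyclic permutations of $u,v,w$ is zero.
Hence $6[u,v,w]=0$ identically, and $r$ divides $6$.
\end{rmk}

\section{The graph $\AT(q^2,q,r)$}\label{sec:graph}
In this section we define the graphs and prove the main result.
We first show that a quotient graph is strongly regular.
We then pass to the cover by representing its vertices as vectors.

\begin{Def}\label{def:graph}
The graph $\Gamma=\Gamma^{(q)}$ has two kinds of vertices.
The \emph{point vertices} are the pairs $(a,i)\in V\times K$.
The \emph{plane vertices} are the pairs $(P,f)$, where $P$ is a plane and $f$ is an admissible function on $P$.
Adjacency is as follows.
\begin{enumerate}[\normalfont(i)]
\item No two point vertices are adjacent.
\item $(a,i)$ is adjacent to $(P,f)$ if $a\in P$ and $f(a)=i$.
\item $(P,f)$ is adjacent to $(P',f')$ if $P\cap P'$ is a line and $f=f'$ on this line.
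\end{enumerate}
\end{Def}

The group $K$ acts on $\Gamma$ by the automorphisms $(a,i)+j=(a,i+j)$ and $(P,f)+j=(P,f+j)$.
We call its orbits \emph{fibers}.
A fiber has $r$ vertices and contains no edge, and two fibers are joined either by a perfect matching or by no edge.
Let $\oG$ be the graph on the fibers in which two fibers are adjacent when they are joined by a matching.

We identify the vertices of $\oG$ with the points $a\in V$ and the pairs $(P,\bar f)$.
Then $a$ is adjacent to $(P,\bar f)$ exactly when $a\in P$.
Two pairs $(P,\bar f)$ and $(P',\bar f')$ are adjacent exactly when $P\cap P'$ is a line along which $\bar f'$ matches $f$.

\begin{lem}\label{lem:srg}
The graph $\oG$ is strongly regular with parameters
\[
\big(q^3(q^2+q+2),\ q^2(q^2+q+1),\ q^2(q+1),\ q^2(q+1)\big).
\]
\end{lem}
\begin{proof}
There are $q^3$ points and $q(q^2+q+1)$ planes, and each plane carries $q^2$ classes.
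This gives the number of vertices.
A point has $(q^2+q+1)q^2$ neighbors.
A plane $P$ meets $q(q^2+q)$ planes in a line, so by Lemma \ref{lem:match}(i) the vertex $(P,\bar f)$ has $q^2+q^2(q^2+q)$ neighbors.
It remains to show that any two distinct vertices have $q^2(q+1)$ common neighbors.

\smallskip\noindent
\emph{Case 1: two points.}
They lie on $q+1$ planes, and each of these carries $q^2$ classes.

\smallskip\noindent
\emph{Case 2: a point $a$ and a pair $(P,\bar f)$.}
Whether or not $a\in P$, exactly $q^2+q$ planes through $a$ meet $P$ in a line.
Each contributes $q$ common neighbors by Lemma \ref{lem:match}(i).

\smallskip
In the remaining cases the two vertices are $(P,\bar f)$ and $(P',\bar f')$.

\smallskip\noindent
\emph{Case 3: $P=P'$.}
The $q^2$ points of $P$ are common neighbors.
The function $f'-f$ is affine and not constant.
By Lemma \ref{lem:trace}(i), the lines of $P$ on which it is constant are the $q$ lines of one parallel class.
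Each of these lines lies in $q$ further planes, and each such plane contributes $q$ common neighbors.
The total is $q^2+q^3$.

\smallskip\noindent
\emph{Case 4: $P$ and $P'$ are disjoint.}
No point is a common neighbor.
Fix $c\in P$, $c'\in P'$, a one-dimensional subspace $\ell$ of $\vec P$, and $w\in\vec P\setminus\ell$.
For $s,t\in F$ put
\[
L_s=c+sw+\ell,\qquad L'_t=c'+tw+\ell,\qquad\delta_{s,t}=\delta(f,L_s;f',L'_t).
\]
The planes that meet $P$ and $P'$ in lines of direction $\ell$ correspond bijectively to the pairs $(L_s,L'_t)$.
By \eqref{eq:adm} and \eqref{eq:delta}, for $v\in\ell$ we have
\begin{align*}
\delta_{s,t}(v)-\delta_{0,0}(v)
&=[c',tw,v]-[c,sw,v]-[c+sw,c'+tw,v]+[c,c',v]\\
&=[(s+t)(c'-c),w,v].
\end{align*}
The function $\delta_{0,0}$ is additive by Lemma \ref{lem:delta}(iv).
So by Lemma \ref{lem:trace}(iii) there is $z\in F$ such that $\delta_{s,t}=0$ if and only if $s+t=z$.
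This holds for $q$ planes, and each contributes $q$ common neighbors by Lemma \ref{lem:match}(iii).
There are $q+1$ choices for $\ell$, so the total is $q^2(q+1)$.

\smallskip\noindent
\emph{Case 5: $P\cap P'$ is a line $c+\ell$.}
The $q$ points of this line are common neighbors.
There are $q^3$ planes whose direction does not contain $\ell$.
Each meets $P$ and $P'$ in lines of different directions, and contributes one common neighbor by Lemma \ref{lem:match}(ii).

Now fix $w\in\vec P\setminus\ell$ and $w'\in\vec{P'}\setminus\ell$, and put
\[
L_s=c+sw+\ell,\qquad L'_t=c+tw'+\ell,\qquad\delta_{s,t}=\delta(f,L_s;f',L'_t).
\]
Every other plane that meets both $P$ and $P'$ in a line meets them in some $L_s$ and $L'_t$.
The pair $(s,t)=(0,0)$ arises from $q-1$ planes, each pair with $st\neq0$ arises from one plane, and no other pair arises.
For $v\in\ell$ we have
\[
\delta_{s,t}(v)-\delta_{0,0}(v)=[c,tw',v]-[c,sw,v]-[c+sw,c+tw',v]=-[stw,w',v].
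\]
As before, there is $z\in F$ such that $\delta_{s,t}=0$ if and only if $st=z$.
Exactly $q-1$ of the planes satisfy this condition, both when $z=0$ and when $z\neq0$.
Each contributes $q$ common neighbors.
The total is $q+q^3+(q-1)q=q^2(q+1)$.
\end{proof}

Let $\{e_a\}_{a\in V}$ be the standard orthonormal basis of $\mathbb{C}^V$, where the inner product is linear in the first argument.
To each vertex $x$ of $\Gamma$ we assign the vector
\[
\hat x:=\begin{cases}
q\,\zeta^i e_a&\text{if } x=(a,i),\\[2pt]
\sum_{a\in P}\zeta^{f(a)}e_a&\text{if } x=(P,f).
\end{cases}
\]
Note that $\langle\hat x,\hat x\rangle=q^2$, and that the vector assigned to $x+j$ is $\zeta^j\hat x$.

\begin{lem}\label{lem:vectors}
Let $x$ and $y$ be vertices of $\Gamma$ in different fibers, and let $X$ be a set of representatives of the fibers.
Then the following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
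\item If $x$ and $y$ are adjacent, then $\langle\hat x,\hat y\rangle=q$.
\item If the fibers of $x$ and $y$ are not adjacent in $\oG$, then $\langle\hat x,\hat y\rangle=0$.
\item The vectors $\hat z$ $(z\in X)$ can be partitioned into $q^2+q+2$ orthogonal bases of $\mathbb{C}^V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This is immediate from Definition \ref{def:graph}.\\
(ii) If the supports of $\hat x$ and $\hat y$ are disjoint, there is nothing to prove.
Otherwise $x=(P,f)$ and $y=(P',f')$, where $P\cap P'$ is a line or a plane on which $f-f'$ is not constant.
On this flat $f-f'$ is affine, by Lemma \ref{lem:delta}(ii) or Lemma \ref{lem:exist}.
Apply Lemma \ref{lem:trace}(ii).\\
(iii) The point vertices in $X$ give $q^3$ vectors, and so do the plane vertices in $X$ that belong to one parallel class of planes.
By (ii), each of these sets is orthogonal.
\end{proof}

\begin{lem}\label{lem:lift}
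Let $x$ and $y$ be vertices of $\Gamma$ in different fibers, and put $n_j=|\Gamma(x)\cap\Gamma(y+j)|$ for $j\in K$.
Then the following {\rm(i)}, {\rm(ii)} hold.
\begin{enumerate}[\normalfont(i)]
\item If $x$ and $y$ are adjacent, then $n_0=q^2(q+1)$, and $n_j=0$ for $j\neq0$.
\item If the fibers of $x$ and $y$ are not adjacent in $\oG$, then $n_j=q^2(q+1)/r$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
A fiber adjacent to the fibers of both $x$ and $y$ contains a unique neighbor $z$ of $x$, and $z$ is adjacent to $y+j$ for a unique $j$.
Thus Lemma \ref{lem:srg} gives
\begin{equation}\label{eq:sum}
\sum_{j\in K}n_j=q^2(q+1).
\end{equation}
By Lemma \ref{lem:vectors}(iii) and Parseval's identity,
\[
\sum_{z\in X}\langle\hat x,\hat z\rangle\langle\hat z,\hat y\rangle=(q^2+q+2)\,q^2\,\langle\hat x,\hat y\rangle.
\]
Each term on the left depends only on the fiber of $z$.
The fibers of $x$ and $y$ contribute $q^2\langle\hat x,\hat y\rangle$ each.
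The fiber of a vertex in $\Gamma(x)\cap\Gamma(y+j)$ contributes $q^2\zeta^j$ by Lemma \ref{lem:vectors}(i).
All other fibers contribute zero by Lemma \ref{lem:vectors}(ii).
Therefore
\begin{equation}\label{eq:twisted}
\sum_{j\in K}n_j\zeta^j=q(q+1)\,\langle\hat x,\hat y\rangle.
\end{equation}
In (i), the right-hand sides of \eqref{eq:sum} and \eqref{eq:twisted} are equal.
Comparing real parts, we find $n_j=0$ for $j\neq0$.
In (ii), the right-hand side of \eqref{eq:twisted} is zero.
The minimal polynomial of $\zeta$ over $\mathbb{Q}$ is $1+T+\cdots+T^{r-1}$, so the $n_j$ are all equal.
\end{proof}

\begin{thm}\label{thm:main}
Let $r\in\{2,3\}$, and let $q=r^m$ with $m\geq1$.
Then $\Gamma^{(q)}$ is distance-regular with intersection array \eqref{eq:array}.
It is an antipodal tight graph $\AT(q^2,q,r)$.
\end{thm}
\begin{proof}
Put $k=q^2(q^2+q+1)$ and $\lambda=q^2(q+1)$, so that $k-\lambda-1=q^4-1$.
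By Lemma \ref{lem:srg}, the graph $\Gamma$ is $k$-regular.
Fix a vertex $x$, and set
\[
X_0=\{x\},\qquad X_1=\Gamma(x),\qquad X_3=\bigcup_{j\neq0}\Gamma(x+j),\qquad X_4=\{x+j:j\neq0\}.
\]
Let $X_2$ consist of the remaining vertices.
These are the vertices whose fiber is neither equal nor adjacent to that of $x$.

Let $y\in\Gamma(x+j)$ for some $j\in K$.
The only neighbor of $y$ in the fiber of $x$ is $x+j$.
By Lemma \ref{lem:lift}(i), the vertex $y$ has $\lambda$ neighbors in $\Gamma(x+j)$ and none in $\Gamma(x+j')$ for $j'\neq j$.
Its other $q^4-1$ neighbors lie in $X_2$.
By Lemma \ref{lem:lift}(ii), a vertex of $X_2$ has $\lambda/r$ neighbors in $X_1$ and $(r-1)\lambda/r$ neighbors in $X_3$, and it has none in $X_0\cup X_4$.
All $k$ neighbors of a vertex of $X_4$ lie in $X_3$.
It follows that $X_i=\Gamma_i(x)$ for $0\leq i\leq4$, and that $\Gamma$ is distance-regular with intersection array \eqref{eq:array}.
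It is an antipodal $r$-cover whose antipodal classes are the fibers.
It is not bipartite, since $a_1=\lambda>0$.

Let $A_i$ be the distance-$i$ matrix of $\Gamma$.
On the functions that are constant on fibers, $A_1$ has the eigenvalues of $\oG$, namely $k$ and $\pm q^2$.
The functions that sum to zero on each fiber are annihilated by $A_2$, so on them $A_1^2=kI+\lambda A_1$.
Hence the five eigenvalues of $\Gamma$ are $k$ and
\[
\theta_1=q(q^2+q+1),\qquad\theta_2=q^2,\qquad\theta_3=-q,\qquad\theta_4=-q^2.
\]
Since $b_1=k-a_1-1$, equality in \eqref{eq:FB} is equivalent to
\[
(a_1+1)\theta_1\theta_4+k(\theta_1+\theta_4+k-a_1)=0.
\]
This holds, because $\theta_1\theta_4=-qk$ and $\theta_1+\theta_4+k-a_1=q^4+q^3+q=q(a_1+1)$.
Thus $\Gamma$ is tight, and the values of $\theta_2$ and $\theta_3$ show that it is an $\AT(q^2,q,r)$ graph.
\end{proof}

\begin{cor}
The $\AT$ family is infinite.
It contains infinitely many double covers and infinitely many triple covers.
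In particular, there are infinitely many tight distance-regular graphs of diameter four, and infinitely many non-bipartite antipodal distance-regular graphs of diameter four.
\end{cor}
\begin{proof}
The graphs in Theorem \ref{thm:main} have pairwise different valencies.
\end{proof}

The $\AT(p,q,2)$ graphs form one of the cases in the classification of antipodal $Q$-polynomial distance-regular graphs by Dickie and Terwilliger \cite{dt}.
Three examples were known: $J(8,4)$, the halved $8$-cube, and the Meixner double cover \cite[Section 8]{klt}.

\begin{cor}
There are infinitely many non-bipartite antipodal $Q$-polynomial distance-regular graphs of diameter four.
\end{cor}
\begin{proof}
Take $r=2$ in Theorem \ref{thm:main} and use Lemma \ref{lem:AT4}(ii).
\end{proof}

\begin{ex}
Table \ref{table} shows the first members of the two series.
The $\AT(4,2,2)$ and $\AT(9,3,3)$ graphs are unique; see \cite{jk2011} and \cite[Table 1]{xlk}.
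Hence $\Gamma^{(2)}$ is the halved $8$-cube and $\Gamma^{(3)}$ is the $3.O_7(3)$ graph.
The graph $\Gamma^{(4)}$ realizes the parameter set B12 of \cite[Table 1]{xlk}.
\end{ex}

\begin{table}[ht]
\caption{The graphs $\Gamma^{(q)}$ with $q\leq16$.}\label{table}
\begin{center}\small
\begin{tabular}{l r l l}
\hline
$(p,q,r)$ & vertices & intersection array & graph\\
\hline\hline
$(4,2,2)$ & 128 & $\{28,15,6,1;1,6,15,28\}$ & halved $8$-cube\\
$(9,3,3)$ & 1134 & $\{117,80,24,1;1,12,80,117\}$ & $3.O_7(3)$\\
$(16,4,2)$ & 2816 & $\{336,255,40,1;1,40,255,336\}$ & new\\
$(64,8,2)$ & 75776 & $\{4672,4095,288,1;1,288,4095,4672\}$ & new\\
$(81,9,3)$ & 201204 & $\{7371,6560,540,1;1,270,6560,7371\}$ & new\\
$(256,16,2)$ & 2244608 & $\{69888,65535,2176,1;1,2176,65535,69888\}$ & new\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{rmk}
Let $r=2$.
The neighbors of the point vertex $(0,0)$ are the pairs $(P,\Tr\circ\varphi)$, where $P$ is a two-dimensional subspace of $V$ and $\varphi:P\to F$ is linear.
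The linear extensions of $\varphi$ to $V$ form an affine line in the dual space of $V$, and two of these neighbors are adjacent exactly when their lines meet.
So the local graph at $(0,0)$ is the block graph of the Steiner system of points and lines of $\mathrm{AG}(3,q)$.
\end{rmk}

\section{Case $q>4$}\label{sec:aut}
The graphs $\Gamma^{(2)}$ and $\Gamma^{(3)}$ are distance-transitive.
In this section, we show that $\Gamma=\Gamma^{(q)}$ is not even vertex-transitive when $q>4$.
Let $G$ be the group of those automorphisms of $\Gamma$ that preserve the set of point vertices.
A plane vertex is determined by its neighbors among the point vertices, so $G$ acts faithfully on $V\times K$.

\begin{lem}\label{lem:G}
For every $q$, the following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item The permutations of $V$ induced by $G$ are the maps $a\mapsto Ma^\sigma+c$, where $\sigma\in\Aut(F)$, $c\in V$, and $M$ is a $3\times3$ matrix over $F$ with $\det M\in K\setminus\{0\}$.
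\item The elements of $G$ that induce the identity on $V$ are the maps $(a,i)\mapsto(a,i+\varphi(a))$ with $\varphi:V\to K$ affine.
\item $|G|=r(r-1)\,m\,q^6\,|\mathrm{SL}_3(q)|$. The orbits of $G$ on the vertices are the set of point vertices and the set of plane vertices.
\end{enumerate}
\end{lem}
\begin{proof}
An element of $G$ permutes the fibers, since they are the antipodal classes.
So it induces a permutation $g$ of $V$, and $g$ maps planes to planes.
By the fundamental theorem of affine geometry, $g(a)=g_0(a)+c$, where $g_0(a)=Ma^\sigma$ is an invertible semilinear map.
Every permutation of $K$ is affine, so the element has the form $(a,i)\mapsto(g(a),\varepsilon_ai+\varphi(a))$ with $\varepsilon_a\in K\setminus\{0\}$.
The images of $(P,f)$ and $(P,f+1)$ lie in one fiber, so $\varepsilon_a$ is constant on each plane $P$.
Hence $\varepsilon_a=\varepsilon$ is constant on $V$.

We now decide which triples $(g,\varepsilon,\varphi)$ occur.
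A triple gives an element of $G$ if and only if, for each plane vertex $(P,f)$, the function $f'$ on $g(P)$ defined by $f'(g(a))=\varepsilon f(a)+\varphi(a)$ is admissible.
We have $D_{f'}(g(a),g_0(v))=\varepsilon D_f(a,v)+E(a,v)$, where
\[
E(a,v)=\varphi(a+v)-\varphi(a)+\varepsilon h(a,v)-h(g(a),g_0(v)).
\]
Any three points $a$, $b$, $a+v$ lie in a plane.
So the condition is that
\begin{equation}\label{eq:E}
E(b,v)-E(a,v)=[g(a),g(b),g_0(v)]-\varepsilon[a,b,v]\qquad\text{for all } a,b,v\in V.
\end{equation}
Add the instances $(a,b)=(0,u)$, $(u,w)$, $(w,0)$ of \eqref{eq:E} to get
\begin{equation}\label{eq:det}
[g_0(u),g_0(w),g_0(v)]=\varepsilon[u,w,v]\qquad\text{for all } u,v,w\in V.
\end{equation}
The trace is invariant under $\sigma$, so \eqref{eq:det} is equivalent to $\det M=\varepsilon$.

Conversely, assume \eqref{eq:det}.
The right-hand side of \eqref{eq:E} then equals $[c,g_0(b-a),g_0(v)]$.
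So \eqref{eq:E} says that $\varphi(a+v)-\varphi(a)-\kappa(a,v)$ is independent of $a$, where
\[
\kappa(a,v)=h(g(a),g_0(v))-\varepsilon h(a,v)+[c,g_0(a),g_0(v)].
\]
By Lemma \ref{lem:h} and \eqref{eq:det}, we have $S_\kappa=0$ and
\[
R_\kappa(a;v,w)=-2[g(a),g_0(v),g_0(w)]+2\varepsilon[a,v,w]+2[c,g_0(v),g_0(w)]=0.
\]
By Lemma \ref{lem:integrate} a suitable $\varphi$ exists, and the suitable $\varphi$ form a coset of the group of the $rq^3$ affine functions on $V$.
This proves (i), (ii), and the formula for $|G|$.
The maps in (i) are transitive on points and on planes.
The maps in (ii) are transitive on the fiber over a point, and on the admissible functions on a plane.
This gives the orbits.
\end{proof}

For distinct nonadjacent vertices $x,y$ of $\oG$, write $x\approx y$ if their $\mu$-graph in $\oG$ is a disjoint union of $q$ copies of $K_{(q+1)\times q}$.
We also put $x\approx x$.

\begin{lem}\label{lem:mu}
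In $\oG$ the following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item $a\approx b$ for all points $a,b$.
\item $(P,\bar f)\approx(P,\bar f')$ for any two classes on the same plane $P$.
\item If $q>4$, then $a\not\approx(P,\bar f)$ for every point $a$ and every pair $(P,\bar f)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:lift}(i), the local graphs of $\oG$ are isomorphic to local graphs of $\Gamma$.
So by Lemma \ref{lem:AT4}(i), the $\mu$-graphs of $\oG$ are $q^2$-regular, and every triangle of $\oG$ has $2q^2-q$ common neighbors.\\
(i) Let $L$ be the line through two distinct points $a$ and $b$.
Their common neighbors are the pairs $(P,\bar f)$ with $L\subseteq P$.
Matching along $L$ is an equivalence relation on these pairs.
By Lemma \ref{lem:match}(i) it has $q$ equivalence classes, and each induces a $K_{(q+1)\times q}$.
No edge joins two different equivalence classes.\\
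(ii) Let $\bar f\neq\bar f'$, and let $L$ be one of the $q$ lines in Case 3 of the proof of Lemma \ref{lem:srg}.
The points of $L$, together with the common neighbors that lie on the $q$ other planes through $L$, induce a $K_{(q+1)\times q}$.
These $q$ subgraphs partition the vertices of the $\mu$-graph.
They are $q^2$-regular, so there are no further edges.\\
(iii) Suppose that $a\approx(P,\bar f)$, so that $a\notin P$.
The group $\mathrm{SL}_3(q)$ is transitive on the planes that miss the origin.
So by Lemma \ref{lem:G}, the stabilizer of $a$ in $G$ is transitive on the pairs $(P',\bar f')$ with $a\notin P'$.
With (i), it follows that $a\approx y$ for every vertex $y$ at distance two from $a$ in $\oG$.

Put $k=q^2(q^2+q+1)$ and $\lambda=q^2(q+1)$.
Count the pairs $(y,T)$, where $y$ is at distance two from $a$ and $T$ is an ordered triangle in the $\mu$-graph of $a$ and $y$.
There are $k(q^4-1)/\lambda$ choices for $y$, and then $\lambda q^2(q^2-q)$ choices for $T$.
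On the other hand, the local graph at $a$ contains $k\lambda(2q^2-q)$ ordered triangles, and each has $2q^2-q-1$ common neighbors other than $a$.
Hence
\[
k(q^4-1)q^2(q^2-q)\leq k\lambda(2q^2-q)(2q^2-q-1).
\]
This simplifies to $(q-1)(q^2+1)\leq4q^2-1$, which is false for $q>4$.
\end{proof}

\begin{thm}\label{thm:aut}
Let $q=r^m>4$. Then $\Aut(\Gamma^{(q)})=G$.
In particular, this group has order $r(r-1)\,m\,q^6\,|\mathrm{SL}_3(q)|$, and it has two orbits on the vertices, of sizes $rq^3$ and $rq^3(q^2+q+1)$.
\end{thm}
\begin{proof}
Suppose that $\Aut(\Gamma)\neq G$.
By Lemma \ref{lem:G}(iii), $\Aut(\Gamma)$ is then transitive on the vertices of $\Gamma$, and so on those of $\oG$.
For each point $a$ we have $\{y:y\approx a\}=V$ by Lemma \ref{lem:mu}(i), (iii).
It follows that $\approx$ is an equivalence relation.
Its equivalence classes, which we call \emph{cells}, are the images of $V$.
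So they are cocliques of size $q^3$.

By Lemma \ref{lem:mu}(ii), the cell of $(P,\bar f)$ contains all vertices of $\oG$ on the plane $P$.
By Lemma \ref{lem:match}(i), it contains no vertex on a plane that meets $P$ in a line.
It therefore consists of the $q^3$ vertices on the planes parallel to $P$.
Thus the cells other than $V$ correspond to the two-dimensional subspaces of $V$, and these are the points of a projective plane $\Pi$ of order $q$.
The stabilizer of the cell $V$ is $G$, and it induces on $\Pi$ a collineation group containing $\mathrm{PSL}_3(q)$.
Hence $\Aut(\Gamma)$ is $3$-transitive on the $q^2+q+2$ cells.
Moreover, the subgroup fixing each of three given cells has two orbits on the other cells, of sizes $q-1$ and $q^2$.

Let $B$ consist of the cell $V$ and the $q+1$ cells on a line of $\Pi$, and call the images of $B$ \emph{blocks}.
The elations with that line as axis fix each cell of $B$ and are transitive on the other $q^2$ cells.
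So if a block contains three given cells, then its complement is the orbit of size $q^2$ of the subgroup fixing them.
Therefore any three cells lie in exactly one block, and the number of blocks is
\[
\frac{(q^2+q+2)(q^2+q+1)}{q+2}.
\]
The numerator is congruent to $12$ modulo $q+2$.
So $q+2$ divides $12$, and $q>4$ forces $q=10$.
This is not a prime power, a contradiction.
The remaining assertions follow from Lemma \ref{lem:G}(iii).
\end{proof}

\begin{rmk}
By Lemma \ref{lem:mu}(i), the $\mu$-graph in $\Gamma$ of two point vertices at distance two is a disjoint union of $q/r$ copies of $K_{(q+1)\times q}$.
For $q=4$ this is $2\cdot K_{5\times4}$, the $\mu$-graph proposed for B12 in \cite[Table 1]{xlk}.
Theorem \ref{thm:aut} does not cover $q=4$.
In that case $22\,|G|$ is the order of $2^{13}{:}3{\cdot}M_{22}.2$, the automorphism group of a flag-transitive geometry found by Huybrechts and Pasini \cite{hp}.
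We expect $\Gamma^{(4)}$ to be the collinearity graph of that geometry, but we have not proved this.
\end{rmk}

The Meixner graph $\AT(8,4,4)$ remains the only known member of the family with $r>3$.
This leaves the following problem.

\begin{pro}
Are there only finitely many $\AT(p,q,r)$ graphs with $r\geq4$?
\end{pro}

\end{document}
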